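\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Zhu}{\operatorname{Zhu}_H}
\newcommand{\vac}{|0\rangle}
\newcommand{\NO}[1]{{:}#1{:}}
\newcommand{\red}{/\!\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[SUSY and nonSUSY W-algebras via conjugation]
{SUSY and nonSUSY W-algebras via\\ conjugation of BRST differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

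\begin{abstract}
Genra, Song and Suh proved that the principal SUSY W-algebra
$W^k(\bar\g,f)$ is isomorphic to the ordinary W-algebra $W^k(\g,F)$,
$F=-\frac12[f,f]$, at every non-critical level. We prove this directly from
the two definitions. An explicit change of free fields turns the SUSY BRST
complex into the ordinary BRST complex tensored with a Koszul complex. All
non-critical levels are treated at once, with no screening operators, Miura
maps or structure theory of W-algebras. The argument applies to every
$\mathfrak{osp}(1|2)$ subalgebra, and it reduces the description of the Zhu
algebra of a SUSY W-algebra to the nonSUSY case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two Hamiltonian reductions}
Let $\g$ be a simple basic Lie superalgebra with dual Coxeter number
$h^\vee$. Fix a subalgebra
$\s=\operatorname{Span}\{E,e,H,f,F\}\simeq\mathfrak{osp}(1|2)$, where $f$ is
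odd and $F=-\frac12[f,f]$. These data determine two vertex algebras. Reducing
the affine vertex algebra $V^k(\g)$ at $F$ gives the W-algebra $W^k(\g,F)$ of
Feigin--Frenkel \cite{FF} and Kac--Roan--Wakimoto \cite{KRW}. Reducing the
SUSY affine vertex algebra $V^k(\bar\g)$ at $f$ gives the SUSY W-algebra
$W^k(\bar\g,f)$ of Madsen--Ragoucy \cite{MR} and Molev--Ragoucy--Suh
\cite{MRS}. By construction the latter has an $N=1$ SUSY structure \cite{HK},
that is, an odd derivation $D$ with $D^2=\partial$. No such derivation is
visible in the definition of the former.

\subsection{Earlier comparisons}
The relation between the two algebras goes back to \cite[Section 3]{MR}.
Madsen and Ragoucy write the SUSY complex in components, single out the
superfluous fields, and observe that the ordinary BRST current appears when
these fields are set to zero. Our starting point is their observation. It does
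not by itself give a map of vertex algebras, because the discarded fields have
nonzero constant brackets and so generate the unit ideal.

Genra, Song and Suh \cite{GSS} proved the isomorphism for principal $f$. They
match the screening operators which describe the two algebras at generic level
by the theorems of \cite{Gen17} and \cite{Song}. To reach the other
non-critical levels they use the injectivity of both Miura maps and a
continuity argument in Grassmannians. The extension to arbitrary $f$, with an
additional free field factor, is also known. It is recorded in
\cite[Section 1.3]{CKLSS} with a reference to separate work, to our knowledge
by Linshaw, Song and Suh, whose proof we have not seen. We claim no novelty
for these isomorphisms of W-algebras. Our contribution is the proof, which
identifies the complexes themselves.

Conjugating a BRST operator in order to split off a contractible system of
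fields is a familiar device in string theory (see, for instance, \cite{OP}).
Related automorphisms occur in equivariant cohomology \cite{Kal} and, for
W-algebras, in \cite{ACF}. In the setting of coset models,
Creutzig--Suh--Yoon \cite{CSY} pass from SUSY to ordinary semi-infinite
cohomology by a homotopy equivalence.

\subsection{Outline and main results}
Sections \ref{sec:W} and \ref{sec:SUSY} recall the two complexes and set up a
notation that absorbs the parity signs. Section \ref{sec:compare} contains the
proof of the following theorem, which is \cite[Theorem 1.1]{GSS}.

\begin{thm}[Corollary \ref{cor:principal}]\label{thm:A}
If $f$ is a principal odd nilpotent element and $k\neq-h^\vee$, then
\[
W^k(\g,F)\simeq W^k(\bar\g,f)
\]
as vertex algebras. In particular, $W^k(\g,F)$ carries an $N=1$ SUSY structure.
\end{thm}

We deduce it from a statement about complexes. Let $\g_0^f$ be the centralizer
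of $H$ and $f$ in $\g$, and let $\cF(\g_0^f)$ be the free field algebra on the
parity reversed space of $\g_0^f$, with zero differential.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:B}
For any $\s$ and any $k\neq-h^\vee$, there is an isomorphism of differential
graded vertex algebras
\[
C^k(\bar\g,f)\simeq C^k(\g,F)\otimes\cF(\g_0^f)\otimes K,
\]
where $C^k(\bar\g,f)$ and $C^k(\g,F)$ are the two BRST complexes and $H(K)=\C$.
\end{thm}

Section \ref{sec:finite} is a supplement. There we recover the other two
results of \cite{GSS}, on finite SUSY W-algebras, from Theorem \ref{thm:B} and
the known Zhu algebra of $W^k(\g,F)$.

\section{BRST complex of W-algebras}\label{sec:W}

We work with superspaces over $\C$. Parity is denoted by $p$, and ``commute''
is meant in the super sense. A derivation of a vertex algebra is a derivation
of all the products $v_{(n)}w$. Every zero mode $v_{(0)}$ is a derivation.

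Let $(\,|\,)$ be the normalized even invariant form of $\g$, so that
$\operatorname{str}(\ad x\,\ad y)=2h^\vee(x|y)$. The eigenvalues of
$\frac12\ad H$ give a grading $\g=\bigoplus_{m\in\frac12\Z}\g_m$ with
$f\in\g_{-1/2}$. Put $\n_+=\g_{>0}$ and $\n_-=\g_{<0}$. The subscripts
$+$, $0$, $-$, $\geq0$, $\leq0$ denote the projections onto $\n_+$, $\g_0$,
$\n_-$, $\g_{\geq0}$, $\g_{\leq0}$. Choose homogeneous bases $\{u_i\}_{i\in I}$
and $\{u^i\}_{i\in I}$ of $\g$ with $(u^i|u_j)=\delta_{ij}$. Let $I_+$ index
the $u_i$ lying in $\n_+$, and write $p(i)=p(u_i)$.

\subsection{Definitions}
The vertex algebra $C^k(\g,F)$ is freely generated by currents $J_x$
($x\in\g$), neutral fields $\Phi_x$ ($x\in\g_{1/2}$) of parity $p(x)$, and
ghosts $\varphi_i,\varphi^i$ ($i\in I_+$) of parity $p(i)+1$. Up to
skew-symmetry, the nonzero brackets are
\begin{equation}\label{eq:KRWbr}
[J_x{}_\lambda J_y]=J_{[x,y]}+k\lambda(x|y),\qquad
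[\Phi_x{}_\lambda\Phi_y]=(F|[x,y]),\qquad
[\varphi_i{}_\lambda\varphi^j]=\delta_{ij}.
\end{equation}
Set $\Phi_x=0$ for $x\in\g_{\geq1}$. Following \cite{KRW}, $W^k(\g,F)$ is the
cohomology of $C^k(\g,F)$ with respect to the zero mode of
\begin{equation}\label{eq:KRW}
\begin{aligned}
d_F={}&\sum_{i\in I_+}\NO{\big((-1)^{p(i)}J_{u_i}+\Phi_{u_i}+(F|u_i)\big)\varphi^i}\\
&-\frac12\sum_{i,j,l\in I_+}(-1)^{p(i)p(l)}(u^l|[u_i,u_j])\,
\NO{\varphi_l\varphi^i\varphi^j}.
\end{aligned}
\end{equation}

\subsection{Fields with values in $\g$}\label{subsec:calculus}
Let $V$ be a vertex algebra. We call $X\in V\otimes\g$ a \emph{$\g$-valued
field}, and identify $x\in\g$ with $\vac\otimes x$. Operators on $V$ act on the
first factor and the projections act on the second. Define
\begin{align*}
[v\otimes x,w\otimes y]&=(-1)^{p(x)p(w)}\,\NO{vw}\otimes[x,y],\\
(v\otimes x|w\otimes y)&=(-1)^{p(x)p(w)}(x|y)\,\NO{vw}.
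\end{align*}
The elements $(x|X)\in V$, $x\in\g$, are the \emph{components} of $X$.
Derivations of $V$ satisfy the Leibniz rule for both operations, with signs
given by total parity. Skew-symmetry, invariance and the Jacobi identity hold
whenever the normally ordered products involved can be rearranged freely.

Suppose that $V=V'\otimes\cF$, where $\cF$ is a free field algebra. This means
that $\cF$ is freely generated by elements, called \emph{free generators},
whose $\lambda$-brackets are scalars. Their creation modes $v_{(-n)}$,
$n\geq1$, commute and identify $\cF$ with a polynomial superalgebra. The other
modes act on it as constant vector fields.

\begin{lem}\label{lem:wick}
Let $w=(v_1)_{(-1)}\cdots(v_r)_{(-1)}\vac$, where the $v_a$ are free generators,
except that one of them may lie in $V'$. For a free generator $v$,
\[
[w_\lambda v]=\sum_a\pm\big((v_a)_{(0)}v\big)\,w_a .
\]
Here $w_a$ is $w$ with $v_a$ omitted, and the sign is that of moving $v_a$ to
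the right end.
\end{lem}

\begin{proof}
We have $[v_{(n)},(v_a)_{(-1)}]=\delta_{n,0}\,v_{(0)}v_a$. So $v_{(n)}w=0$ for
$n>0$, and $v_{(0)}w$ is given by the Leibniz rule. Now apply skew-symmetry.
\end{proof}

We use the lemma in the following form, which we call the \emph{contraction
rule}. Let the components of $X$ and $Y$ be free generators, and suppose that
$(x|X)_{(0)}Y=\pi(x)$ for an even linear map $\pi\colon\g\to\g$. Then each
occurrence of $X$ in $w$ contributes $\pi(Z)$ to $w_{(0)}Y$, where $Z$ is found
by writing the term in question as $(Z|X)$ as if all its factors commuted.

\section{BRST complex of SUSY W-algebras}\label{sec:SUSY}

From now on $k\neq-h^\vee$, and $s$ is a fixed square root of $k+h^\vee$.

\subsection{Definitions}
The SUSY affine vertex algebra $V^k(\bar\g)$ is freely generated by $\bar x$, of
parity $p(x)+1$, and $D\bar x$, for $x\in\g$, with
\begin{equation}\label{eq:affine}
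\begin{gathered}
[\bar x_\lambda\bar y]=(-1)^{p(x)}s^2(x|y),\qquad
[D\bar x_\lambda\bar y]=(-1)^{p(x)}\overline{[x,y]},\\
[D\bar x_\lambda D\bar y]=D\overline{[x,y]}+s^2\lambda(x|y).
\end{gathered}
\end{equation}
The SUSY ghosts are free generators $\phi_i,D\phi^i$ of parity $p(i)$ and
$\phi^i,D\phi_i$ of parity $p(i)+1$, for $i\in I_+$, paired by
\[
[D\phi^i{}_\lambda\phi_j]=[D\phi_i{}_\lambda\phi^j]=\delta_{ij}.
\]
We extend $u_i\mapsto\phi_i$ linearly to a map $x\mapsto\phi_x$ on $\n_+$. Let
$C=C^k(\bar\g,f)$ be the tensor product of $V^k(\bar\g)$ with the ghost algebra.
It has an odd derivation $D$ with $D^2=\partial$. It is graded by \emph{charge},
which is $1$ on $\phi^i,D\phi^i$, is $-1$ on $\phi_i,D\phi_i$, and is $0$ on
$V^k(\bar\g)$. For $t\in\C^\times$ put
\begin{equation}\label{eq:MRS}
d=\sum_{i\in I_+}\NO{\big(\bar u_i-t(f|u_i)\big)\phi^i}
+\frac12\sum_{i,j\in I_+}(-1)^{p(j)}\,\NO{\phi_{[u_i,u_j]}\phi^j\phi^i}.
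\end{equation}
The operator $Q=d_{(0|0)}=(Dd)_{(0)}$ squares to zero and commutes with $D$.
The SUSY W-algebra is $W^k(\bar\g,f)=H(C,Q)$; see \cite[Section 4.1]{MRS}.

The value of $t$ is immaterial. Indeed, for $u_i\in\g_m$, multiply $\bar u_i$
and $\phi_i$ by $r^{2m}$, and $\phi^i$ by $r^{-2m}$. This defines an
automorphism of $C$ which commutes with $D$ and replaces $t$ by $t/r$.
\emph{We take $t=s$.}

\begin{rem}
The generators of \cite{MRS} and \cite[Section 3]{GSS} are obtained from ours by
multiplying $\bar u_i,\phi_i$ by $\sqrt{-1}^{\,-p(i)}$ and $\phi^i$ by
$\sqrt{-1}^{\,p(i)}$, with $t=\sqrt{-1}$. On these generators, $Q$ is given by
the formulas of \cite[Proposition 4.1]{MRS}, which are the ones used in
\cite{GSS}. The sign in the cubic term of \eqref{eq:MRS} becomes
$(-1)^{(p(i)+1)p(j)}$, as those formulas and $Q^2=0$ require. Both papers print
this sign with $i$ and $j$ interchanged.
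\end{rem}

\subsection{Component fields}
Collect the generators of $C$ into $\g$-valued fields:
\begin{align*}
\psi&=s^{-1}\sum_{i\in I}\bar u_i\otimes u^i,&
c&=\sum_{i\in I_+}\phi^i\otimes u_i,&
\beta&=-s^{-1}\sum_{i\in I_+}(-1)^{p(i)}\phi_i\otimes u^i,\\
J&=sD\psi+\tfrac12[\psi,\psi],& \gamma&=-sDc,& b&=-sD\beta .
\end{align*}
The fields $\psi,b,c$ are odd and $J,\beta,\gamma$ are even. The fields
$c,\gamma$ take values in $\n_+$, and $b,\beta$ take values in $\n_-$. The
components of $\psi,b,c,\beta,\gamma$ are the free generators of a free field
algebra $\cF\subset C$. Their nonzero contractions are
\begin{equation}\label{eq:contr}
\begin{gathered}
(x|\psi)_{(0)}\psi=x,\qquad (x|b)_{(0)}c=x_+,\qquad (x|c)_{(0)}b=x_-,\\
(x|\beta)_{(0)}\gamma=-x_+,\qquad (x|\gamma)_{(0)}\beta=x_- .
\end{gathered}
\end{equation}
The next lemma is the standard decoupling of Kac and Todorov \cite{KT}.

\begin{lem}\label{lem:KT}
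The elements $J_x=(x|J)$ are currents of level $k$ commuting with $\cF$, and
$C=V^k(\g)\otimes\cF$.
\end{lem}

\begin{proof}
We have $J_x=D\bar x-j_x$ with $j_x=-\frac12(x|[\psi,\psi])$. The contraction
rule and \eqref{eq:affine} give
$[j_x{}_\lambda\psi]=-[x,\psi]=[D\bar x_\lambda\psi]$. So $J_x$ commutes with
$\psi$, and hence with every $j_y$. By Wick's theorem,
$[j_x{}_\lambda j_y]=j_{[x,y]}+\frac\lambda2\operatorname{str}(\ad x\,\ad y)$.
Therefore
\[
[J_x{}_\lambda J_y]=[D\bar x_\lambda D\bar y]-[j_x{}_\lambda j_y]
=J_{[x,y]}+k\lambda(x|y).
\]
The substitution $D\bar x\mapsto J_x$ is triangular, so the new generators are
again free.
\end{proof}

The definition of the bracket gives
\begin{equation}\label{eq:cc}
[c,c]=\sum_{i,j}(-1)^{p(i)(p(j)+1)}\,\NO{\phi^i\phi^j}\otimes[u_i,u_j]
=-\sum_{i,j}(-1)^{p(j)}\,\NO{\phi^j\phi^i}\otimes[u_i,u_j].
\end{equation}
Thus \eqref{eq:MRS} reads $d=s(\psi-f|c)+\frac s2(\beta|[c,c])$, and the
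Leibniz rule yields
\begin{equation}\label{eq:Dd}
Dd=(c|J)-\tfrac12(b|[c,c])-\tfrac12(c|[\psi,\psi])+(\beta|[c,\gamma])
+(\gamma|\psi_--f).
\end{equation}

\section{Comparison of the two complexes}\label{sec:compare}

\subsection{The split differential}
Let $Q'$ be the zero mode of
\begin{equation}\label{eq:dprime}
d'=(c|J)-\tfrac12(b|[c,c])-(c|[f,\psi_0])+(c|F)+(\gamma|\psi_--f).
\end{equation}
This element is obtained from \eqref{eq:Dd} by substituting $f$ for $\psi_-$ in
the third term and dropping the fourth. For a subspace $\mathfrak a\subset\g$,
let $\cF(\mathfrak a)$ be generated by the $(x|\psi)$ with $x\in\mathfrak a$.
Let $K$ be generated by the components of $\psi_+,\psi_-,\beta,\gamma$.

\begin{lem}\label{lem:split}
We have $(C,Q')\simeq C^k(\g,F)\otimes\cF(\g_0^f)\otimes K$ as differential
graded vertex algebras, and $H(K,Q')=\C\vac$.
\end{lem}

\begin{proof}
Put $\varphi^i=(-1)^{p(i)}\phi^i$, $\varphi_i=(-1)^{p(i)}D\phi_i$, and
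$\Phi_x=([f,x]|\psi)$ for $x\in\g_{1/2}$. Since $(\ad f)^2=-\ad F$,
\[
[\Phi_x{}_\lambda\Phi_y]=([f,y]|[f,x])=(-1)^{p(y)}(y|[F,x])=(F|[x,y]).
\]
So the relations \eqref{eq:KRWbr} hold. The last form is nondegenerate on
$\g_{1/2}$, because $\ad F\colon\g_{1/2}\to\g_{-1/2}$ is bijective. Hence
$\ad f$ embeds $\g_{1/2}$ in $\g_0$ as a nondegenerate subspace. By invariance,
its orthogonal complement in $\g_0$ is $\g_0^f$. With Lemma \ref{lem:KT}, this
gives the decomposition of vertex algebras. By \eqref{eq:cc} and the identity
$-(x|[f,\psi_0])=(-1)^{p(x)}\Phi_x$ for $x\in\n_+$, the first four terms of
\eqref{eq:dprime} add up to $d_F$. The last term lies in $K$. So the
decomposition respects the differentials.

On $K$ we have $\beta\mapsto\psi_--f\mapsto0$ and
$\psi_+\mapsto\gamma\mapsto0$. The space $K$ is the polynomial superalgebra in
the creation modes of these four fields, and $[Q',v_{(n)}]=(Q'v)_{(n)}$. Thus
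$K$ is the polynomial de Rham complex in the creation modes of $\beta$ and
$\psi_+$, whose cohomology is $\C$.
\end{proof}

\subsection{The conjugating automorphism}
Consider the even derivations
\begin{equation}\label{eq:R}
R_1=(\beta|[c,\psi_{\geq0}])_{(0)},\qquad
R_2=\tfrac12(\beta|[c,\psi_-+f])_{(0)},
\end{equation}
and write $\eta=[c,\beta]$. The contraction rule and \eqref{eq:contr} give the
following values.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccc}
 & c & \beta & \psi & \gamma\\ \hline
Q & -\frac12[c,c] & \psi_--f-\eta_- & \gamma-[c,\psi] & -[c,\gamma]\\
Q' & -\frac12[c,c] & \psi_--f & \gamma-[c,f]_0 & 0\\
R_1 & 0 & 0 & -\eta_{\leq0} & -[c,\psi_{\geq0}]\\
R_2 & 0 & 0 & -\frac12\eta_+ & -\frac12[c,\psi_-+f]_+
\end{array}
\end{equation}
For example, the third row comes from writing $(\beta|[c,\psi_{\geq0}])$ as
$-(\eta_{\leq0}|\psi)$ and as $([c,\psi_{\geq0}]|\beta)$. In addition,
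\begin{equation}\label{eq:Rb}
R_1J=R_2J=0,\qquad R_1b=[\beta,\psi_{\geq0}]_-,\qquad
R_2b=\tfrac12[\beta,\psi_-+f].
\end{equation}
These formulas show that $R_1^3$ and $R_2^3$ kill every generator. Hence $R_1$
and $R_2$ are locally nilpotent, and
\[
\sigma=e^{R_2}e^{R_1}
\]
is an automorphism of the vertex algebra $C$. It preserves $\cF$ and the
charge, and it fixes $J$, $c$ and $\beta$.

\begin{prop}\label{prop:conj}
We have $Q\sigma=\sigma Q'$.
\end{prop}

\begin{proof}
Since $\delta=\sigma^{-1}Q\sigma-Q'$ is a derivation, it suffices to check the
identity on generators. Put $\xi=\psi_--f+\eta_{\geq0}$. By \eqref{eq:table},
\[
e^{R_1}\psi=\psi-\eta_{\leq0},\qquad
e^{R_1}\gamma=\gamma-[c,\psi_{\geq0}]+\tfrac12[c,\eta_0].
\]
Applying $e^{R_2}$ adds $-\frac12\eta_+$ to the first expression and
$-\frac12[c,\psi_-+f]_++\frac12[c,\eta_+]$ to the second. So
\begin{equation}\label{eq:sigma}
\sigma\psi=\psi-\eta_{\leq0}-\tfrac12\eta_+,\qquad
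\sigma\gamma=\gamma-[c,\psi]_++\tfrac12[c,\xi]_+ .
\end{equation}
The components of $c$ and $\beta$ all commute, so the Jacobi identity gives
$\frac12[[c,c],\beta]=[c,\eta]$. Therefore
\begin{equation}\label{eq:Qeta}
Q\eta=[Qc,\beta]-[c,Q\beta]=-[c,\eta]-[c,\psi_--f-\eta_-]=-[c,\xi].
\end{equation}

\emph{Step 1: the generators other than $b$.}
On $c$ and $J$ the operators $Q$ and $Q'$ agree. Their values lie in the
subalgebra generated by $c$ and $J$, which $\sigma$ fixes. Next,
\eqref{eq:table}, \eqref{eq:sigma} and \eqref{eq:Qeta} give
\begin{align*}
Q\sigma\beta&=\psi_--\eta_--f=\sigma Q'\beta,\\
Q\sigma\psi_{\leq0}&=[c,\xi-\psi]_{\leq0}=-[c,f]_0=\sigma Q'\psi_{\leq0},\\
Q\sigma\psi_+&=\gamma-[c,\psi]_++\tfrac12[c,\xi]_+=\sigma\gamma=\sigma Q'\psi_+,\\
Q\sigma\gamma&=Q^2\sigma\psi_+=0=\sigma Q'\gamma .
\end{align*}
The second line uses $\xi-\psi=-f+(\eta-\psi)_{\geq0}$, together with
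$[\n_+,\g_{\geq0}]\subset\n_+$ and $[\n_+,f]\subset\g_{\geq0}$.

\emph{Step 2: $\delta b$ is constant.}
The derivation $\delta$ is the zero mode of $\sigma^{-1}(Dd)-d'$. This element
lies in $\cF$, because the terms $(c|J)$ cancel. So $\delta v\in\cF$ for each
component $v$ of $b$. Let $w$ be a component of $c$, $\beta$, $\gamma$ or
$\psi$. Then $[w_\lambda v]$ is a scalar and $\delta w=0$ by Step 1, whence
$[w_\lambda\delta v]=0$. By \eqref{eq:contr}, the modes $w_{(n)}$ with $n\geq0$
give all partial derivatives with respect to the creation modes of $b$,
$\gamma$, $\beta$ and $\psi$. Thus $\delta v$ is a polynomial in the creation
modes of $c$ alone. It has charge $0$, so it is a multiple of $\vac$.

\emph{Step 3: the constant is zero.}
Grade $C$ by giving degree $\frac12$ to the free generators and degree $1$ to
$J_x$ and $\partial$. The part of degree $0$ is $\C\vac$, and the zero mode of
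an element of degree $m$ shifts degrees by $m-1$. Hence $\sigma$ does not lower
degrees, and by \eqref{eq:Rb},
\[
\sigma b=b+\tfrac12[\beta,f]+(\text{terms of degree}\geq1).
\]
The only terms of $Dd$ and $d'$ whose zero modes lower the degree are the
linear ones, namely $-(f|\gamma)$ and $(F|c)-(f|\gamma)$ respectively. They
lower it by $\frac12$. So the degree $0$ part of $Q\sigma b$ is
$\frac12[-f,f]=F$, and that of $\sigma Q'b$ is $(F|c)_{(0)}b=F$. By Step 2, the
difference $Q\sigma b-\sigma Q'b=\sigma\delta b$ has degree $0$. It therefore
vanishes.
\end{proof}

\subsection{Isomorphisms of W-algebras}
The conformal weight $\Delta$ on $C$ is defined as follows. For $u_i\in\g_m$ one
sets $\Delta(\bar u_i)=\Delta(\phi_i)=\frac12-m$ and $\Delta(\phi^i)=m$, and $D$
raises $\Delta$ by $\frac12$. On $C^k(\g,F)\subset C$ this gives the usual
weights $\Delta(J_{u_i})=\Delta(\varphi_i)=1-m$, $\Delta(\varphi^i)=m$ and
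$\Delta(\Phi_x)=\frac12$.

\begin{thm}\label{thm:main}
For $k\neq-h^\vee$, the map $\sigma$ is an isomorphism of differential graded
vertex algebras from $C^k(\g,F)\otimes\cF(\g_0^f)\otimes K$ to $C^k(\bar\g,f)$.
It induces an isomorphism of vertex algebras
\[
W^k(\g,F)\otimes\cF(\g_0^f)\xrightarrow{\ \sim\ }W^k(\bar\g,f),\qquad
[w]\otimes v\mapsto[\sigma(w\otimes v\otimes\vac)],
\]
which preserves conformal weights.
\end{thm}

\begin{proof}
Combine Lemma \ref{lem:split}, Proposition \ref{prop:conj} and the K\"unneth
formula. The two elements whose zero modes appear in \eqref{eq:R} have
$\Delta=1$, so $\sigma$ preserves $\Delta$.
\end{proof}

As in \cite[Section 4]{GSS}, the element $f$ is called \emph{principal} if its
centralizer $\g^f$ has dimension $\operatorname{rank}\g$.

\begin{cor}\label{cor:principal}
If $f$ is principal and $k\neq-h^\vee$, then $W^k(\g,F)\simeq W^k(\bar\g,f)$.
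Transporting $D$ along this isomorphism gives an $N=1$ SUSY structure on
$W^k(\g,F)$.
\end{cor}

\begin{proof}
We must show that $\g_0^f=0$. The $\s$-module $\g$ is a direct sum of simple
modules. Each has one-dimensional weight spaces of weights
$m,m-\frac12,\dots,-m$ for some $m\in\frac12\Z_{\geq0}$, and $f$ maps each of
these onto the next. Counting summands, we get
$\dim\g_0=\dim\g^f=\operatorname{rank}\g$. Since $\g_0$ contains a Cartan
subalgebra, it equals that subalgebra and is abelian.

An element $x\in\g_0^f$ lies in the sum of the trivial summands, so it commutes
with $\s$. It also commutes with $\g_0$, which generates $\g$ as an
$\s$-module. Thus $x$ is central in $\g$, and $x=0$.
\end{proof}

\begin{rem}
The automorphism $\sigma$ acts only on the factor $\cF$ of
$C=V^k(\g)\otimes\cF$. So the isomorphism of complexes remains valid when
$V^k(\g)$ is replaced by any of its quotients.
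\end{rem}

\section{Finite SUSY W-algebras and Zhu algebras}\label{sec:finite}

\subsection{Definitions}
For a graded subspace $\mathfrak m$ of an associative superalgebra $U$, let
$U\red\mathfrak m$ be the space of vectors of $U/U\mathfrak m$ annihilated by
$\mathfrak m$. These are the $\ad\mathfrak m$-invariants. They form an algebra
which depends only on the left ideal $U\mathfrak m$.

Let $U^k(\widetilde\g)$ be generated by $U(\g)$ and $\bar\g$ subject to
\[
[x,\bar y]=(-1)^{p(x)}\overline{[x,y]},\qquad
[\bar x,\bar y]=(-1)^{p(x)}s^2(x|y).
\]
The finite SUSY W-algebra of Chen--Cheng--Suh \cite{CCS} is
\[
U(\widetilde\g,f)=U^k(\widetilde\g)\red
\operatorname{Span}\{x,\ \bar x-t(f|x)\mid x\in\n_+\}.
\]
As before it is independent of $t\neq0$, and we take $t=s$. For
$\mathfrak a\subset\g$, let $\Cl(\mathfrak a)$ be the subalgebra generated by
$\bar{\mathfrak a}$. The ordinary finite W-algebra is
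\[
U(\g,F)=M^{\ad\n_+},\qquad
M=U(\g)\big/U(\g)\{x+(F|x)\mid x\in\g_{\geq1}\}.
\]

\subsection{Comparison of finite W-algebras}
For principal $f$, the module categories of these two algebras were compared in
\cite{CCS}.

\begin{prop}\label{prop:finite}
We have $U(\widetilde\g,f)\simeq U(\g,F)\otimes\Cl(\g_0^f)$. In particular,
$U(\widetilde\g,f)\simeq U(\g,F)$ if $f$ is principal.
\end{prop}

\begin{proof}
Define $\psi$, $\Phi_x$ and $J_x=x+\frac12(x|[\psi,\psi])$ as before, now using
the associative product. As in Lemmas \ref{lem:KT} and \ref{lem:split}, the
$J_x$ commute with $\psi$ and generate a copy of $U(\g)$, and
\[
U^k(\widetilde\g)=B\otimes\Cl(\g_0^f)\otimes\Cl(\n_+\oplus\n_-),\qquad
B=U(\g)\otimes\Cl([f,\g_{1/2}]).
\]
The elements $\bar x-s(f|x)$, $x\in\n_+$, span the components of $\psi_--f$.

Let $x\in\n_+$. For degree reasons, each monomial of $(x|[\psi,\psi])$ has two
commuting factors, at least one of which is a component of $\psi_-$. Modulo the
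left ideal generated by the components of $\psi_--f$, we may therefore replace
$\psi_-$ by $f$. This gives
\[
x\equiv x':=J_x+(-1)^{p(x)}\Phi_x+(F|x)\in B.
\]
Let $\n'=\{x'\mid x\in\n_+\}$, which is a Lie subalgebra of $B$. The left ideal
defining $U(\widetilde\g,f)$ is generated by $\n'$ and the components of
$\psi_--f$. The quotient by this ideal is $(B/B\n')\otimes\Cl(\g_0^f)\otimes S$,
where $S$ is the polynomial superalgebra in the components of $\psi_+$. The
components of $\psi_--f$ act on $S$ as the partial derivatives. Hence
$U(\widetilde\g,f)\simeq(B\red\n')\otimes\Cl(\g_0^f)$.

Finally, the inclusion $U(\g)\subset B$ induces a map $M\to B/B\n'$. It is
bijective, since by the PBW theorem the ordered monomials in a basis of
$\g_{\leq1/2}$ form a basis of both sides. It turns $\ad x$ into left
multiplication by $x'$ for $x\in\n_+$. So it restricts to an isomorphism of
algebras $U(\g,F)\simeq B\red\n'$.
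\end{proof}

Let $\Zhu$ denote the Zhu algebra twisted by the conformal weight, as in
\cite{DK}. It commutes with tensor products and sends $\cF(\mathfrak a)$ to
$\Cl(\mathfrak a)$. We also use the known isomorphism
$\Zhu W^k(\g,F)\simeq U(\g,F)$ for ordinary W-algebras; see
\cite[Section 5 and Appendix]{DK} and \cite{Gen24}. The following corollary is
\cite[Theorem 1.2]{GSS}.

\begin{cor}
For any $\s$ and any $k\neq-h^\vee$, we have
$\Zhu W^k(\bar\g,f)\simeq U(\widetilde\g,f)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, the left-hand side is $U(\g,F)\otimes\Cl(\g_0^f)$.
Now apply Proposition \ref{prop:finite}.
\end{proof}

\end{document}
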